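\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}

\title{The Rule of $d+2$ for commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak and Fomin observed that commutation relations between ordered
products often follow from the relations on at most three indices. We
show that this is the first case of a general law: for polynomial
factors of degree~$d$ in separate variables, $d+2$ indices suffice and
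$d+1$ do not. The law comes from a theorem about groups, which solves
a problem of Blasiak and Fomin. We also prove their two conjectures
that no bound exists in general, and disprove the conjecture of Krob
and Thibon that cubic relations define the diagonal subalgebra of a
quantum matrix algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $g_1,\dots,g_N,h_1,\dots,h_N$ be elements of a ring or a group.
For a set of indices $S=\{s_1<\dots<s_m\}$, write
$g_S=g_{s_m}\cdots g_{s_1}$ and $h_S=h_{s_m}\cdots h_{s_1}$, and call
$S$ \emph{good} if $g_Sh_S=h_Sg_S$. Blasiak and Fomin~\cite{BF} found
many situations in which all sets are good as soon as those of size at
most three are. They asked for a group-theoretic reason for these
\emph{Rules of Three}, and for the extent of their validity.

The simplest form of our answer is as follows. Let the $g_i$ be power
series in~$x$ and the $h_i$ polynomials of degree at most~$d$ in
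another variable~$y$, all with constant term~$1$ and with coefficients
in an arbitrary ring. Then every set is good provided that the sets of
size at most $d+2$ are good, and $d+2$ is the least number with this
property. So the number three is explained by the factors being
linear.

Our results comprise
\begin{itemize}
\item the Rule of $d+2$ and its optimality for every~$d$
(Section~\ref{s:rings});
\item a group-theoretic rule that solves \cite[Problem~2.2]{BF}, and
proofs of \cite[Conjectures~2.13 and~2.14]{BF}
(Section~\ref{s:groups});
\item the resolution of the Krob--Thibon conjecture, a Rule of Three
proposed in 1997 for the diagonal of an $N\times N$ quantum matrix: it
is true for $N\le3$ and false for $N\ge4$ (Section~\ref{s:quantum}).
\end{itemize}
We do not decide \cite[Conjecture~2.3]{BF}, which concerns series of
unbounded degree, nor the Schur positivity conjecture of~\cite{BFsw}
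that motivates much of the subject.

The proofs occupy Sections~\ref{s:pf-groups}--\ref{s:pf-quantum}.
Theorem~\ref{t:group} is proved in Section~\ref{s:pf-groups},
Theorems~\ref{t:main} and~\ref{t:truncated} in
Section~\ref{s:pf-rings}, Theorems~\ref{t:sharp} and~\ref{t:norule} in
Section~\ref{s:pf-sharp}, and Theorem~\ref{t:KT} in
Section~\ref{s:pf-quantum}.

\section{The Rule of $d+2$ for generating functions}
\label{s:rings}

Rings are associative and unital, the variables $x$ and $y$ are
central, and $d$ is a positive integer. We write $[a,b]=ab-ba$.

\begin{theorem}[The Rule of $d+2$]
\label{t:main}
Let $R$ be a ring, and let $g_i\in1+xR[[x]]$ and $h_i\in1+yR[[y]]$ for
$i=1,\dots,N$. Suppose that for each~$i$, at least one of the series
$g_i$, $g_i^{-1}$, $h_i$, $h_i^{-1}$ is a polynomial of degree at
most~$d$. Then the following are equivalent:
\begin{itemize}
\item every subset of $\{1,\dots,N\}$ is good;
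\item every subset of size at most $d+2$ is good.
\end{itemize}
\end{theorem}

The coefficients of the series are not required to commute, or to be
powers of a single element. Under these hypotheses the bound is exact.

\begin{theorem}[Optimality]
\label{t:sharp}
For every $d\ge1$ there exist a finite-dimensional $\QQ$-algebra~$R$
and polynomials $g_i\in1+xR[x]$, $h_i\in1+yR[y]$, $i=1,\dots,d+2$, all
of degree at most~$d$, such that $\{1,\dots,d+2\}$ is not good although
all its proper subsets are.
\end{theorem}

Problem~2.9 of~\cite{BF} asks for the most general setting for the
Rule of Three. Theorems~\ref{t:main} and~\ref{t:sharp} determine
exactly what a bound on the degrees can give when the variables are
separate. Without such a bound, the rule holds order by order.

\begin{theorem}
\label{t:truncated}
Let $g_1,\dots,g_N$ be invertible elements of a ring~$R$, and let
$h_1,\dots,h_N\in1+yR[[y]]$. If the congruence
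$g_Sh_S\equiv h_Sg_S\bmod y^{d+1}$ holds for $|S|\le d+2$, then it
holds for all~$S$.
\end{theorem}

For elements $u_1,\dots,u_n$ of a ring and $S\subset\{1,\dots,n\}$,
let $e_k(\mathbf u_S)$ be the coefficient of~$x^k$ in the product of
the $1+xu_i$, $i\in S$, taken in decreasing order of~$i$. These are the
noncommutative elementary symmetric functions of~\cite{FG}.

\begin{corollary}
\label{c:blocks}
Let $u_1,\dots,u_n,v_1,\dots,v_n$ be elements of a ring, and cut
$\{1,\dots,n\}$ into intervals of size at most~$d$. Then the following
are equivalent:
\begin{itemize}
\item $[e_k(\mathbf u_S),e_\ell(\mathbf v_S)]=0$ for all $k,\ell$ and
every union $S$ of these intervals;
\item the same holds for every union $S$ of at most $d+2$ of them.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to the decreasing products of the factors
$1+xu_j$ and $1+yv_j$ over the individual intervals.
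\end{proof}

\begin{remark}
The case $d=1$ of Theorem~\ref{t:main} contains Corollary~2.1,
Theorem~2.4 and Corollary~2.6 of~\cite{BF}. The case $d=1$ of
Theorem~\ref{t:truncated} is their Theorem~3.2, on sums versus
products. For one alphabet and $d=1$, Corollary~\ref{c:blocks} goes
back to \cite{Kirillov,BFsw}. These papers also show that some of the
relations on three indices are redundant, a refinement that we do not
pursue. A computation in \cite[Example~2.10]{BF} shows that three
intervals are not enough when $d=2$. By Corollary~\ref{c:blocks}, four
are.
\end{remark}

\section{Rules for groups}
\label{s:groups}

We write $a<U$ if the index $a$ is smaller than every element of the
set~$U$. Given $g_1,\dots,g_N,h_1,\dots,h_N$ in a group, put
\[
z_{U,a}=g_U^{-1}h_a\,g_U\,h_a^{-1}\qquad(a<U).
\]
Thus $z_{\varnothing,a}=1$. We abbreviate $z_{\{b\},a}$ to $z_{b,a}$.

\begin{theorem}[The group-theoretic Rule of $d+2$]
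\label{t:group}
Let $g_1,\dots,g_N,h_1,\dots,h_N$ be elements of a group~$G$. Suppose
that whenever $a<T$ and $|T|=d+1$,
\begin{equation}
\label{e:hyp}
\begin{gathered}
\text{every element of $G$ that commutes with $z_{U,a}$ for all
$U\subsetneq T$}\\
\text{also commutes with $z_{T,a}$.}
\end{gathered}
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item every subset of $\{1,\dots,N\}$ is good;
\item every subset of size at most $d+2$ is good.
\end{itemize}
\end{theorem}

\begin{remark}
Problem~2.2 of~\cite{BF} asks for a Rule of Three in groups that
directly implies the one for $g_i=1+xu_i$, $h_i=1+yv_i$.
Theorem~\ref{t:group} with $d=1$ is such a rule. Indeed, for these
factors the relations on three indices give
\[
z_{\{b,c\},a}=z_{b,a}+z_{c,a}-1\qquad(a<b<c)
\]
by Lemma~\ref{l:difference}, and \eqref{e:hyp} is then evident. The
closest earlier result, \cite[Theorem~4.7]{BF}, places a condition on
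the centralizers of the elements $h_b^{-1}g_b$ and is suited to the
case $u_i=v_i$.
\end{remark}

Some hypothesis on the group is needed, however many indices are
allowed. The same is true for linear factors once the two variables
are identified.

\begin{theorem}[No Rule of $k$]
\label{t:norule}
Let $N>k\ge0$.
\begin{enumerate}
\item[(a)] There exist a $\QQ$-algebra~$R$ and $u_i,v_i\in R$ such that,
for $g_i=1+xu_i$ and $h_i=1+xv_i$, all sets of size at most~$k$ are
good but $\{1,\dots,N\}$ is not.
\item[(b)] In the group with generators $g_1,\dots,g_N,h_1,\dots,h_N$
and relations $g_Sh_S=h_Sg_S$ for $|S|\le k$, no set of size greater
than~$k$ is good.
\end{enumerate}
\end{theorem}

These statements are Conjectures~2.13 and~2.14 of~\cite{BF}, where they
were checked by computer for $k\le5$.

\section{The diagonal of a quantum matrix}
\label{s:quantum}

In this section the ground field is $\QQ(q)$. The quantum matrix
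algebra $M_q(N)$ has generators $x_{ij}$, $1\le i,j\le N$, and
relations
\begin{equation}
\label{e:qmat}
\begin{aligned}
x_{ij}x_{il}&=q\,x_{il}x_{ij}, &\qquad x_{ij}x_{kj}&=q\,x_{kj}x_{ij},\\
[x_{il},x_{kj}]&=0, & [x_{ij},x_{kl}]&=(q-q^{-1})\,x_{il}x_{kj}
\end{aligned}
\end{equation}
for $i<k$ and $j<l$. Let $\Delta_q(N)$ be the subalgebra generated by
$x_{11},\dots,x_{NN}$. The \emph{quantum pseudoplactic algebra}
$P_q(N)$ has generators $u_1,\dots,u_N$ and relations
\begin{equation}
\label{e:pplac}
\begin{aligned}
u_b\,[u_a,u_c]&=[u_a,u_c]\,u_b &\qquad&(a<b<c),\\
u_a\,[u_a,u_c]&=q^2\,[u_a,u_c]\,u_a &&(a<c),\\
[u_a,u_c]\,u_c&=q^2\,u_c\,[u_a,u_c] &&(a<c).
\end{aligned}
\end{equation}
On words without repeated letters only the first relation matters. It
is the relation that makes the $e_k(\mathbf u_S)$ commute on such
words, and it underlies the theory of D$_0$ graphs~\cite{Blasiak}.

Since $[x_{aa},x_{cc}]=(q-q^{-1})x_{ac}x_{ca}$, there is a surjective
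homomorphism
\[
\varphi\colon P_q(N)\to\Delta_q(N),\qquad u_a\mapsto x_{aa}.
\]
Krob and Thibon proposed that these relations on at most three indices
imply all others.

\begin{conjecture}[\cite{KT}]
\label{cj:KT}
The map $\varphi$ is an isomorphism.
\end{conjecture}

We test this against a second realization of~\eqref{e:pplac}. The
algebra $S_q(n)$ of quantum skew-symmetric matrices
\cite{Strickland,JR} has generators $f_{ij}$, $1\le i<j\le n$. If two
of them share exactly one index and $f$ precedes $f'$
lexicographically, then $ff'=qf'f$. For $i<j<k<l$,
\begin{equation}
\label{e:skew}
\begin{aligned}
[f_{il},f_{jk}]&=0,\qquad [f_{ik},f_{jl}]=(q-q^{-1})f_{il}f_{jk},\\
[f_{ij},f_{kl}]&=(q-q^{-1})(f_{ik}f_{jl}-qf_{il}f_{jk}).
\end{aligned}
\end{equation}
For $a<c$, the commutator $[f_{2a-1,2a},f_{2c-1,2c}]$ is thus a
quadratic form in four generators. Each of these shares one index with
$f_{2a-1,2a}$ and follows it, shares one index with $f_{2c-1,2c}$ and
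precedes it, and commutes with $f_{2b-1,2b}$ for $a<b<c$. Hence there
is a homomorphism
\[
\psi\colon P_q(N)\to S_q(2N),\qquad u_a\mapsto f_{2a-1,2a}.
\]

\begin{theorem}
\label{t:KT}
Conjecture~\ref{cj:KT} holds if and only if $N\le3$. For $N=4$ the
map~$\psi$ is injective, and $P_q(4)$ has Hilbert series
\begin{equation}
\label{e:hilb}
\frac1{(1-t)^4(1-t^2)^6(1-t^3)^4(1-t^4)^2}.
\end{equation}
\end{theorem}

\begin{remark}
A proof of Conjecture~\ref{cj:KT} for all~$N$ is claimed in~\cite{P2}.
Theorem~\ref{t:KT} shows that this claim is incorrect. A product
formula for the Hilbert series of $P_q(N)$ is stated in~\cite{P1},
where the dimensions at generic~$q$ are taken to equal those at $q=1$.
For $N=4$ that formula is~\eqref{e:hilb}. We use neither paper.
\end{remark}

\section{Group-theoretic lemmas. Proof of Theorem~\ref{t:group}}
\label{s:pf-groups}

Let $z'_{U,a}=h_U^{-1}g_ah_Ug_a^{-1}$ be the element obtained from
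$z_{U,a}$ by interchanging $g$ and~$h$. For $a<b<U$, the definitions
give
\begin{equation}
\label{e:rec}
z_{U\cup\{b\},a}=g_b^{-1}z_{U,a}\,g_b\;z_{b,a},\qquad
z'_{U\cup\{b\},a}=h_b^{-1}z'_{U,a}\,h_b\;z'_{b,a}.
\end{equation}

\begin{lemma}
\label{l:two}
Let $a<U$, and suppose that $U$ and $\{a\}$ are good. Then
$U\cup\{a\}$ is good if and only if $z_{U,a}=z'_{U,a}$.
\end{lemma}

\begin{proof}
Compare
\[
g_Ug_a\,h_Uh_a=g_Uh_U\,z'_{U,a}\,g_ah_a
\quad\text{and}\quad
h_Uh_a\,g_Ug_a=h_Ug_U\,z_{U,a}\,h_ag_a.\qedhere
\]
\end{proof}

The next lemma is a form of \cite[Lemma~4.8]{BF}. It parallels a basic
fact about Sidki's weak commutativity groups~\cite{Sidki}, in which all
words in the $g_i$ commute with the corresponding words in the~$h_i$.

\begin{lemma}
\label{l:three}
Let $a<b<U$ with $U\ne\varnothing$, and suppose that all proper subsets
of $S=U\cup\{a,b\}$ are good. Then $S$ is good if and only if
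$g_bh_b^{-1}$ commutes with~$z_{U,a}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:two}, we have $z_{U,a}=z'_{U,a}$ and
$z_{b,a}=z'_{b,a}$, and $S$ is good exactly when the two elements
in~\eqref{e:rec} coincide. This says that
$g_b^{-1}z_{U,a}g_b=h_b^{-1}z_{U,a}h_b$.
\end{proof}

For $X\subset G$, let $\overline X$ be the centralizer of the
centralizer of~$X$. This is a subgroup containing~$X$. The operation
$X\mapsto\overline X$ commutes with conjugation, and
$X\subset\overline Y$ implies $\overline X\subset\overline Y$. For
$a<T$, put
\[
Z_a(T)=\overline{\{z_{U,a}:U\subset T,\ |U|\le d\}}.
\]

\begin{lemma}
\label{l:closure}
Under the hypothesis of Theorem~\ref{t:group}, we have
$z_{T,a}\in Z_a(T)$ whenever $a<T$.
\end{lemma}

\begin{proof}
We induct on~$|T|$. The claim is trivial for $|T|\le d$, and it
is~\eqref{e:hyp} for $|T|=d+1$. For larger~$T$, let $b=\min T$ and
$T_0=T\setminus\{b\}$. If $U\subset T_0$ and $|U|\le d$, then
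\eqref{e:rec} and the cases already settled give
\[
g_b^{-1}z_{U,a}\,g_b=z_{U\cup\{b\},a}\,z_{b,a}^{-1}\in Z_a(T).
\]
Therefore $g_b^{-1}Z_a(T_0)g_b\subset Z_a(T)$. Since
$z_{T_0,a}\in Z_a(T_0)$ by induction, \eqref{e:rec} shows that
$z_{T,a}\in Z_a(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}]
Assume that the sets of size at most $d+2$ are good, and let $S$ be a
minimal set that is not good. Let $a<b$ be its two smallest elements,
and put $T=S\setminus\{a,b\}$. By Lemma~\ref{l:three}, the element
$g_bh_b^{-1}$ commutes with $z_{U,a}$ for every $U\subset T$ with
$|U|\le d$. By Lemma~\ref{l:closure}, it commutes with~$z_{T,a}$. Then
$S$ is good by Lemma~\ref{l:three}, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:truncated}}
\label{s:pf-rings}

We verify~\eqref{e:hyp} by taking finite differences in the set~$U$, as
in the theory of polynomial maps of groups~\cite{Leibman}.

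\begin{lemma}
\label{l:difference}
Let $A$ be a ring, and let $\tilde A$ be either $A[[y]]$ or
$A[y]/(y^{d+1})$. Let $g_i\in A$ be invertible, and let
$h_i\in1+y\tilde A$. Suppose that $a<T$, that $|T|=d+1$, and that all
subsets of $T\cup\{a\}$ are good. If $h_a^{\epsilon}$ is a polynomial
of degree at most~$d$, where $\epsilon\in\{1,-1\}$, then
\begin{equation}
\label{e:diff}
\sum_{U\subset T}(-1)^{|U|}\,z_{U,a}^{\epsilon}=0.
\end{equation}
\end{lemma}

\begin{proof}
Call the sum~$D$. By Lemma~\ref{l:two},
$z_{U,a}=h_U^{-1}\,(g_ah_Ug_a^{-1})$. Thus $z_{U,a}^\epsilon$ is a
product of factors $1+\chi_b\,y\,r$, taken in an order independent
of~$U$. Here $b$ runs twice over~$T$, the elements $r\in\tilde A$ do
not depend on~$U$, and $\chi_b$ is $1$ if $b\in U$ and $0$ otherwise.
Expand the product. The alternating sum over~$U$ kills every term from
which some $\chi_b$ is absent. The remaining terms are divisible
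by~$y^{d+1}$, and hence so is~$D$.

On the other hand,
\[
z_{U,a}\,h_a=g_U^{-1}h_a\,g_U,\qquad
h_a^{-1}z_{U,a}^{-1}=g_U^{-1}h_a^{-1}g_U,
\]
and $g_U$ does not involve~$y$. So $Dh_a$ (if $\epsilon=1$) or
$h_a^{-1}D$ (if $\epsilon=-1$) is a polynomial of degree at most~$d$.
Being divisible by~$y^{d+1}$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that the sets of size at most $d+2$ are good. Let $a<T$ with
$|T|=d+1$. If $h_a^\epsilon$ is a polynomial of degree at most~$d$,
then \eqref{e:diff} holds by Lemma~\ref{l:difference} with $A=R[[x]]$.
If $g_a^\epsilon$ is such a polynomial, we interchange the roles of
$(g,x)$ and $(h,y)$. This gives \eqref{e:diff} for the elements
$z'_{U,a}$, which equal the $z_{U,a}$ by Lemma~\ref{l:two}. In either
case $z_{T,a}^\epsilon$ is an integer combination of the
$z_{U,a}^\epsilon$ with $U\subsetneq T$. So \eqref{e:hyp} holds in the
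group of units of $R[[x,y]]$, and Theorem~\ref{t:group} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:truncated}]
Argue in the same way in $R[y]/(y^{d+1})$, where every element is a
polynomial of degree at most~$d$.
\end{proof}

\section{Proofs of Theorems~\ref{t:sharp} and~\ref{t:norule}}
\label{s:pf-sharp}

Both theorems come from one construction. We first define linear
factors $\gamma_b,\eta_b$ on $d$ indices for which every set is good,
together with a vector on which $\gamma_T$ and $\eta_T$ differ only for
the full set~$T$. We then add two indices that turn this difference
into a commutator.

Let $K$ be a commutative ring with two chosen elements $s,t$. Let $W$
be the free $K$-module with basis $\omega$ and $w_{ij}$,
$1\le i\le j\le d$. Think of $w_{ij}$ as the interval
$\{i,\dots,j\}$. For $1\le b\le d$, define operators $\tau_b,\sigma_b$
on~$W$ by
\[
\tau_b\,w_{bj}=w_{b+1,j}\ \ (b<j),\qquad
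\tau_b\,w_{ib}=w_{i,b-1}\ \ (i<b),\qquad
\sigma_b\,w_{bb}=(-1)^b\omega,
\]
with all other basis vectors sent to zero. The signs are modeled on the
expansion of a power sum into hook Schur functions. Put $X=xs$,
$Y=yt$, and
\[
\gamma_b=1+X\tau_b,\qquad \eta_b=1+Y\tau_b+y\sigma_b.
\]

The factors of $\gamma_T$ and $\eta_T$ act in increasing order of their
indices. They can therefore remove several elements from the left end
of an interval, but at most one from the right end. Explicitly,
\begin{align}
\gamma_T\,w_{ij}&=\sum X^{(i'-i)+(j-j')}\,w_{i'j'},\label{e:gamma}\\
\eta_T\,w_{ij}&=\sum Y^{(i'-i)+(j-j')}\,w_{i'j'}
+\delta\,(-1)^jy\,Y^{j-i}\,\omega.\label{e:eta}
\end{align}
Both sums run over the pairs with $i\le i'\le j'$ and $j'\in\{j-1,j\}$
such that $T$ contains $\{i,\dots,j\}\setminus\{i',\dots,j'\}$. The
number $\delta$ is $1$ if $\{i,\dots,j\}\subset T$ and $0$ otherwise.

\begin{lemma}
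\label{l:intervals}
We have $\gamma_T\eta_T=\eta_T\gamma_T$ for all
$T\subset\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
Both products fix~$\omega$. Apply them to~$w_{ij}$. In either product,
the coefficient of $w_{i'j'}$ is zero unless $\{i',\dots,j'\}$ is a
subinterval of $\{i,\dots,j\}$ whose complement lies in~$T$. In that
case it equals
\[
\Big(\sum_{r=0}^{i'-i}X^rY^{i'-i-r}\Big)\,e_{j-j'}(X,Y),
\]
where $e_{j-j'}$ is the ordinary elementary symmetric polynomial.

The coefficient of $\omega$ is zero in both products unless
$\{i,\dots,j\}\subset T$. In that case put $n=j-i$. The coefficient in
$\gamma_T\eta_Tw_{ij}$ is $(-1)^jyY^n$. The coefficient in
$\eta_T\gamma_Tw_{ij}$ is
\[
(-1)^jy\sum_{r=0}^{n}X^rY^{n-r}
+(-1)^{j-1}y\sum_{r=0}^{n-1}X^{r+1}Y^{n-1-r}=(-1)^jyY^n.\qedhere
\]
\end{proof}

If $\zeta$ is a scalar polynomial with $X\zeta=Y\zeta$, then
\eqref{e:gamma} and~\eqref{e:eta} give
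\begin{equation}
\label{e:detect}
(\eta_T-\gamma_T)\,\zeta w_{1d}=
\begin{cases}
(-1)^dy\,Y^{d-1}\zeta\,\omega&\text{if }T=\{1,\dots,d\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{l:extend}
Let $z=\sum_{p,r=1}^m x^py^rz_{pr}$ with $z_{pr}\in W$. There exist a
free $K$-module $V=K\nu\oplus W'\oplus W''\oplus W$ of finite rank and
polynomials
\[
g_i\in1+x\End_K(V)[x],\qquad h_i\in1+y\End_K(V)[y]
\qquad(0\le i\le d+1)
\]
of degree at most~$m$ with the following property. For
$S\subset\{0,\dots,d+1\}$ and $T=S\cap\{1,\dots,d\}$, the commutator
$[g_S,h_S]$ vanishes on $W'\oplus W''\oplus W$, and
\[
[g_S,h_S]\,\nu=
\begin{cases}
(\eta_T-\gamma_T)\,z&\text{if $0\in S$ and $d+1\in S$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $W'$ and $W''$ be two copies of $W^m$, with $\gamma_b$ and $\eta_b$
acting componentwise. Define
\[
z'=\Big(\sum_ry^rz_{pr}\Big)_{p}\in W'[y],\qquad
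z''=\Big(\sum_px^pz_{pr}\Big)_{r}\in W''[x].
\]
Define maps from $W'$ and $W''$ to $W[x,y]$ by
$\pi'(c_1,\dots,c_m)=\sum_px^pc_p$ and
$\pi''(c_1,\dots,c_m)=\sum_ry^rc_r$. After extension of scalars to
$K[x,y]$, these maps commute with all $\gamma_b$ and~$\eta_b$, and
$\pi'z'=\pi''z''=z$. The following table defines the operators on each
summand of~$V$, where $1\le b\le d$.
\[
\begin{array}{c|cccc}
 & \nu & W' & W'' & W\\ \hline
g_0 & \nu+z'' & 1 & 1 & 1\\
h_0 & \nu+z' & 1 & 1 & 1\\
g_b & \nu & 1 & \gamma_b & \gamma_b\\
h_b & \nu & \eta_b & 1 & \eta_b\\
g_{d+1} & \nu & 1+\pi' & 1 & 1\\
h_{d+1} & \nu & 1 & 1+\pi'' & 1
\end{array}
\]
Let $\alpha,\beta\in\{0,1\}$ record whether $0\in S$ and whether
$d+1\in S$. Multiplying out, we obtain
\[
\begin{array}{c|cccc}
 & \nu & W' & W'' & W\\ \hline
g_S & \nu+\alpha\gamma_Tz'' & 1+\beta\pi' & \gamma_T & \gamma_T\\
h_S & \nu+\alpha\eta_Tz' & \eta_T & 1+\beta\pi'' & \eta_T
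\end{array}
\]
These operators commute on $W$ by Lemma~\ref{l:intervals}. They commute
on $W'$ and $W''$ because $\pi'\eta_T=\eta_T\pi'$ and
$\pi''\gamma_T=\gamma_T\pi''$. Finally,
\begin{align*}
g_Sh_S\,\nu&=\nu+\alpha\gamma_Tz''+\alpha\eta_Tz'+\alpha\beta\,\eta_Tz,\\
h_Sg_S\,\nu&=\nu+\alpha\eta_Tz'+\alpha\gamma_Tz''+\alpha\beta\,\gamma_Tz.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $K=\QQ[s,t]/(s^d,t^d)$ and
\[
\zeta=xy\sum_{r=0}^{d-1}X^rY^{d-1-r}.
\]
Then $(X-Y)\zeta=xy(X^d-Y^d)=0$, while
$Y^{d-1}\zeta=xy(XY)^{d-1}\ne0$. The polynomial $\zeta$ is divisible
by~$xy$ and has degree at most~$d$ in each variable. Apply
Lemma~\ref{l:extend} with $m=d$ and $z=\zeta w_{1d}$, and let
$R=\End_K(V)$. By~\eqref{e:detect}, the only subset of
$\{0,\dots,d+1\}$ that is not good is the whole set. Shifting the
indices by one gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:norule}]
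First let $N=k+1$. For $k=0$, take $u_1v_1\ne v_1u_1$. For $k=1$, take
$v_1=u_2=0$ and $u_1v_2\ne v_2u_1$. For $k\ge2$, put $d=k-1$, $K=\QQ$
and $s=t=1$. Apply Lemma~\ref{l:extend} with $m=1$ and $z=xy\,w_{1d}$,
and then set $y=x$. All the factors are linear. Since now $X=Y$,
formula~\eqref{e:detect} shows that the full set of $k+1$ indices is
the only one that is not good.

Now let $N$ be arbitrary, and let $S\subset\{1,\dots,N\}$ have more
than $k$ elements. Place the above factors, in order, on $k+1$ of the
indices in~$S$, and put $g_i=h_i=1$ for all other~$i$. Every set of
size at most~$k$ is good, but $S$ is not. This proves~(a). It also
proves~(b), because the factors lie in the group $1+xR[[x]]$.
\end{proof}

\section{Proof of Theorem~\ref{t:KT}}
\label{s:pf-quantum}

We bound the size of $P_q(N)$ from above by setting $q=1$ in its
presentation, and from below by taking the classical limits of
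$\varphi$ and~$\psi$.

At $q=1$, the relations~\eqref{e:pplac} define the enveloping algebra
of a Lie algebra~$\mathfrak L$ over~$\QQ$. Write
$(i_1i_2\cdots i_m)=[u_{i_1},[u_{i_2},\dots,[u_{i_{m-1}},u_{i_m}]\cdots]]$.
The relations of $\mathfrak L$ say that $(b\,a\,c)=0$ whenever $b$ lies
weakly between $a$ and~$c$.

\begin{lemma}
\label{l:lie}
For $N\le4$, the Lie algebra $\mathfrak L$ is spanned by the elements
$(a)$, $(ab)$, $(abc)$ with $a<b<c$, together with $(1234)$ and
$(2134)$ if $N=4$.
\end{lemma}

\begin{proof}
A multilinear component of a Lie algebra is spanned by the right-normed
brackets that end in any prescribed letter. On three letters $a<b<c$,
this leaves only $(abc)$. On four letters it leaves $(1234)$, $(2134)$
and $(3124)$. Applying $\operatorname{ad}(213)=0$ to~$u_4$ gives
$(2134)+(3124)=0$. So the listed elements span the multilinear
components.

It remains to show that the sum of these components is stable under
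each $\operatorname{ad}u_a$. That is, we need $\beta(w):=(a\,w\,a)$ to
vanish for every word $w$ of $m\le3$ distinct letters other than~$a$.
We induct on~$m$. The case $m=0$ is trivial and the case $m=1$ is a
relation. For $m\ge2$, the induction hypothesis implies that all
brackets of degree at most $m+1$ with a repeated letter vanish. The
Leibniz rule then gives
\[
[(w'a),(i\,w''a)]=-[(i\,w'a),(w''a)]
\]
whenever $w'$ and $w''$ have total length $m-1$. Moving all the letters
of $w$ across in this way, we find
\begin{equation}
\label{e:rev}
\beta(w)=(-1)^{m-1}\beta(w^{\mathrm{rev}}),
\end{equation}
where $w^{\mathrm{rev}}$ is the reversed word. Moreover,
\begin{equation}
\label{e:end}
\begin{aligned}
(i\,j\,a)&=0&&\text{if $i$ lies between $a$ and $j$},\\
(i\,j\,a)&=(j\,i\,a)&&\text{if $a$ lies between $i$ and $j$}.
\end{aligned}
\end{equation}
For $m=2$, formulas \eqref{e:rev} and~\eqref{e:end} give $\beta=0$.

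Let $m=3$. Reversing the order of the alphabet preserves the relations,
so we may assume that $a\in\{1,2\}$. If $a=2$, then \eqref{e:rev}
and~\eqref{e:end} give
\[
0=\beta(134)=\beta(431)=\beta(413)=\beta(314)=\beta(341)=\beta(143).
\]
If $a=1$, they show that $\beta$ vanishes on $234$, $324$, $423$,
$432$, and that $\beta(243)=\beta(342)$. Applying
$\operatorname{ad}(324)=0$ to~$u_1$ gives $\beta(243)+\beta(342)=0$. So
these two values vanish as well.
\end{proof}

Let $\OO$ be the localization of $\QQ[q]$ at $q=1$. The
relations~\eqref{e:pplac} are defined over~$\OO$, and the dimension of
a graded component cannot drop when $q$ is specialized to~$1$. By the
Poincar\'e--Birkhoff--Witt theorem and Lemma~\ref{l:lie}, the Hilbert
series of $P_q(N)$ for $N\le4$ is coefficientwise at most
\begin{equation}
\label{e:upper}
(1-t)^{-N}(1-t^2)^{-\binom N2}(1-t^3)^{-\binom N3}
(1-t^4)^{-2\binom N4}.
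\end{equation}

For the lower bound we use two known facts: the lexicographically
ordered monomials in the generators form a basis of $M_q(N)$
\cite{BG}, and likewise of $S_q(n)$ \cite{Strickland}. The defining
relations straighten any monomial with coefficients in~$\OO$. So in
each case the $\OO$-span of the ordered monomials is a subalgebra~$B$,
and $\bar B=B/(q-1)B$ is a commutative polynomial ring. The operation
\[
\{b,b'\}=[b,b']/(q-q^{-1})
\]
preserves~$B$ and induces a Poisson bracket on~$\bar B$. Define
elements of $P_q(N)$, for $a<b<c$, by
\[
p_a=u_a,\quad p_{ab}=\{u_a,u_b\},\quad p_{abc}=\{u_a,p_{bc}\},\quad
p_{1234}=\{u_1,p_{234}\},\quad p_{2134}=\{u_2,p_{134}\},
\]
omitting the last two if $N<4$. Their images under $\varphi$ or $\psi$
lie in~$B$. Let $\bar p$ denote the reduction of the image of~$p$.

\begin{lemma}
\label{l:lower}
Let $N\le4$, and let $\theta$ be $\varphi$ or~$\psi$. If the
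polynomials $\bar p$ obtained from $\theta$ are algebraically
independent, then $\theta$ is injective and $P_q(N)$ has Hilbert
series~\eqref{e:upper}.
\end{lemma}

\begin{proof}
Fix an order on the elements $\theta(p)$. A nontrivial linear relation
among the ordered monomials in them could be scaled to have
coefficients in~$\OO$, not all divisible by $q-1$. It would then reduce
to an algebraic relation among the~$\bar p$. So these monomials are
linearly independent. Their generating function is~\eqref{e:upper},
which is also an upper bound for the Hilbert series of~$P_q(N)$.
\end{proof}

\begin{lemma}
\label{l:sixteen}
For $N=4$, the sixteen polynomials $\bar p$ obtained from $\psi$ are
algebraically independent.
\end{lemma}

\begin{proof}
For $a<b$, let $F_{ab}$ be the $2\times2$ matrix of the variables
$f_{ij}$ with $i\in\{2a-1,2a\}$ and $j\in\{2b-1,2b\}$. Let $E_{ij}$ be
the $2\times2$ matrix units, and put $J=E_{12}-E_{21}$. For $a<b<c$,
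the relations~\eqref{e:skew} give, entry by entry,
\[
\{\bar p_a,F_{bc}\}=Y^a_{bc}:=F_{ab}^{\mathsf T}JF_{ac},\qquad
\{\bar p_b,F_{ac}\}=0.
\]
Let $\langle A,A'\rangle=\det(A+A')-\det A-\det A'$. This is a
nondegenerate bilinear form on $2\times2$ matrices. The Leibniz rule
yields
\begin{gather*}
\bar p_a=f_{2a-1,2a},\qquad \bar p_{ab}=\det F_{ab},\qquad
\bar p_{abc}=\langle F_{bc},Y^a_{bc}\rangle,\qquad
\bar p_{2134}=\langle Y^2_{34},Y^1_{34}\rangle,\\
\bar p_{1234}=\langle Y^1_{34},Y^2_{34}\rangle+
\big\langle F_{34},\,(Y^1_{23})^{\mathsf T}JF_{24}
+F_{23}^{\mathsf T}JY^1_{24}\big\rangle.
\end{gather*}
The four variables $\bar p_a$ occur in none of the other twelve
polynomials. We compute the Jacobian matrix of those twelve at the
point
\[
F_{12}=F_{13}=F_{14}=F_{34}=I,\qquad F_{23}=E_{11},\qquad F_{24}=E_{22},
\]
where $Y^1_{bc}=J$ and $Y^2_{34}=E_{12}$. In the table below, each
polynomial depends only on the block in its own row and on the blocks
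above it. The last column gives its gradient in its own block, with
respect to the form $\langle\,,\rangle$.
\[
\begin{array}{l|l|l}
\text{block}&\text{polynomials}&\text{gradients}\\ \hline
F_{1b}\ \ (b=2,3,4)&\bar p_{1b}&I\\
F_{23}&\bar p_{23},\ \bar p_{123}&E_{11},\ J\\
F_{24}&\bar p_{24},\ \bar p_{124},\ \bar p_{2134}&E_{22},\ J,\ E_{11}\\
F_{34}&\bar p_{34},\ \bar p_{134},\ \bar p_{234},\ \bar p_{1234}
&I,\ J,\ E_{12},\ E_{22}-E_{11}
\end{array}
\]
The gradients in each row are linearly independent. So the Jacobian
matrix is block triangular of full rank, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KT}]
For $N\le3$, use the map~$\varphi$. By~\eqref{e:qmat},
\[
\bar p_a=x_{aa},\qquad \bar p_{ab}=x_{ab}x_{ba},\qquad
\bar p_{123}=x_{12}x_{23}x_{31}+x_{21}x_{32}x_{13}.
\]
The $\bar p_a$ and $\bar p_{ab}$ involve disjoint sets of variables.
The substitution $(x_{12},x_{21})\mapsto(\lambda x_{12},
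\lambda^{-1}x_{21})$ fixes all of them and sends $\bar p_{123}$ to
infinitely many different polynomials. So these elements are
algebraically independent, and $\varphi$ is an isomorphism by
Lemma~\ref{l:lower}.

For $N=4$, Lemmas~\ref{l:lower} and~\ref{l:sixteen} show that $\psi$ is
injective and that the Hilbert series is~\eqref{e:hilb}. In particular,
the part of $P_q(4)$ of degree at most~$n$ has dimension at least
$cn^{16}$ for some constant $c>0$.

The relations~\eqref{e:qmat} preserve the multiset of row indices and
the multiset of column indices of a monomial. So $\Delta_q(4)$ lies in
the span of the ordered monomials $\prod x_{ij}^{m_{ij}}$ such that,
for every~$i$, the $i$th row and the $i$th column of $(m_{ij})$ have
the same sum. These conditions determine $m_{14}$, $m_{24}$ and
$m_{34}$ from the other thirteen exponents. Hence the part of
$\Delta_q(4)$ of degree at most~$n$ has dimension at most $(n+1)^{13}$,
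and $\varphi$ is not injective.

Finally, let $N>4$. The natural map $P_q(4)\to P_q(N)$ is injective,
since sending $u_5,\dots,u_N$ to zero gives a left inverse. It carries
the kernel of $\varphi$ for $N=4$ into the kernel of $\varphi$ for~$N$,
which is therefore nonzero.
\end{proof}

\end{document}
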